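# A short proof of the large deviations of the giant in kernel-based spatial random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorritsma, Komjáthy and Mitsche determined the speed of both tails of the size of the largest component in long-range percolation and in spatial random graphs with power-law marks. Their proof of the lower tail passes through two multi-scale renormalizations, a bound on the second-largest component, and the cluster-size decay. We replace these steps by one inequality: when the side of a box doubles, the expected density of its largest cluster drops by at most a summable amount. In the one regime that this inequality does not cover, a greedy path suffices. We also reprove the upper tail, without using the lower tail. Both results hold under weaker hypotheses than before.

Keywords: giant component, large deviations, long-range percolation, spatial random graphs, sprinkling.

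MSC Class: 05C80, 60K35.

## 1. Introduction

In supercritical Bernoulli bond percolation on $\mathbb Z^d$, the largest component $\mathcal C_n^{(1)}$ in a box of volume $n$ has about $\theta n$ vertices, where $\theta$ is the percolation probability. Making it much smaller is a surface effect, of probability $\exp(-\Theta(n^{(d-1)/d}))$ [16]. Jorritsma, Komjáthy and Mitsche [10] showed how long edges and heavy-tailed degrees change this picture. The lower tail acquires a speed $n^{\zeta_\star}$ that can exceed surface order, while a few vertices of linear degree make the upper tail only polynomially small.

Most of the work in [10] goes into showing that a large box contains a component of density close to $\theta$. This leads to our question:

> **(Q)** *How little does one need to know about the graph to see that the infinite component is held together inside a finite box?*

When long edges reach vertices of low mark, it is enough to follow one expectation through the dyadic scales.

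**Meta-theorem 1.1** (The density of the giant is almost monotone). *Let $f_r(j)$ be the expected density of the largest cluster in a box of side $2^j$, where paths may leave the box by distance $r$. Then $f_r(j+1)\ge f_r(j)-C2^{-\delta j}$, with $C$ and $\delta>0$ independent of $r$.*

Lemma 4.3 is the formal statement. Uniqueness of the infinite component gives $\lim_{r\to\infty}f_r(j)\ge\theta$ at every scale, so summing the errors produces a giant of the right density at once.

*Sprinkling that barely changes the law.* A large box contains polynomially many long edges or high-mark vertices. Adding far fewer of them than the standard deviation of their number hardly changes the law of the graph. Yet it is enough to glue together the largest clusters of the $2^d$ subboxes. Since no parameter of the model has to be lowered, we only need $\theta>0$.

*What becomes simpler.* The route in [10] first builds components of size $n^{1-\varepsilon}$, following Berger [2], and then components of small positive density, following Biskup [3]. It sharpens the error probability, bounds the second-largest component, and invokes the cluster-size machinery of [9] to reach density $\theta$. Section 4 replaces this whole chain, with no hierarchy of good events. We use no result from [2, 3, 9, 10]. In particular, we also prove the lower bound on the lower tail, which [10] imports from [9]. The theorems of [10] on the second-largest component and the cluster-size decay are neither used nor reproved here.

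*Related work and origin of the ideas.* Mönch [13] extended Berger's renormalization to general inhomogeneous models, obtaining components of size $n^{1-\varepsilon}$. Moreno Alonso and Komjáthy [14] recently proved the law of large numbers for long-range percolation on transitive graphs of polynomial growth, by a renormalization on merged Voronoi tiles.

Starting from uniqueness and enlarging all boxes by a fixed margin is Berger's idea [2]. Square-root fluctuation and change-of-measure estimates have a long history in percolation, see [1, 7]; Hutchcroft [8] used an estimate of this kind to reprove Berger's continuity theorem. Greedy paths through increasing marks are standard in scale-free models, see [4]. The coarse-graining in Section 5.1 and the hub strategy in Section 6 are those of [10]. Section 5.2 is a block argument in the style of [16], and Section 5.3 follows the strategy of [9]. To our knowledge, the recursion of Meta-theorem 1.1 is new.

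## 2. The model and the formal statements

### 2.1. Kernel-based spatial random graphs

**Definition 2.1** (KSRG). Fix $d\ge1$. A vertex $u$ has a location $x_u$ and a mark $w_u\ge1$.

- In the *Poisson case*, the locations form a unit-intensity Poisson process on $\mathbb R^d$, and the marks are iid copies of $W$. Either $\mathbb P(W\ge w)=w^{-(\tau-1)}$ for $w\ge1$, with $\tau>2$, or $W\equiv1$, which we write as $\tau=\infty$.
- In the *lattice case*, the locations are the points of $\mathbb Z^d$, and $\tau=\infty$.

Given the marked vertices, pairs are joined independently with probability
$$\mathrm p(u,v)=p\Big(1\wedge\frac{\beta\,\kappa(w_u,w_v)}{\|x_u-x_v\|^d}\Big)^{\alpha}.\tag{2.1}$$
Here $p\in(0,1]$, $\beta>0$, $\alpha\in(1,\infty]$, and $(1\wedge s)^\infty:=\mathbb 1\{s\ge1\}$. The kernel is either $\kappa_\sigma(w,w')=(w\vee w')(w\wedge w')^\sigma$ with $\sigma\ge0$, or $(w^{1/d}+w'^{1/d})^d$, in which case we put $\sigma=0$. In both cases $\kappa_\sigma\le\kappa\le2^d\kappa_\sigma$.

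The lattice case contains long-range percolation and Bernoulli bond percolation. There we assume that nearest neighbors are joined with probability in $(0,1)$, since otherwise the graph has no edges or every box is connected.

We write $\mathcal G$ for the graph, $\mathcal G[B]$ for the subgraph induced by the vertices in $B$, and $\mathcal C_n^{(1)}$ for the largest component of $\mathcal G[\Lambda_n]$, where $\Lambda_n=[-n^{1/d}/2,n^{1/d}/2]^d$. Under the Palm measure $\mathbb P^0$ there is a vertex at the origin, with component $\mathcal C(0)$. Put
$$\theta=\mathbb P^0(|\mathcal C(0)|=\infty),\qquad\theta_\ell=\mathbb P^0(|\mathcal C(0)|=\ell).$$

### 2.2. Connection types

The exponents of low-low, high-low and high-high connections are
$$\zeta_{\rm ll}=2-\alpha,\qquad\zeta_{\rm hl}=1-\Big(1-\frac1\alpha\Big)(\tau-1),\qquad\zeta_{\rm hh}=\frac{\sigma+2-\tau}{\sigma+1-(\tau-1)/\alpha}.$$
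The last formula applies when $\tau\le\sigma+2$. Otherwise $\zeta_{\rm hh}$ is negative and its value plays no role. Set
$$\zeta_{\rm long}=\max(0,\zeta_{\rm ll},\zeta_{\rm hl},\zeta_{\rm hh})<1,\qquad\zeta_\star=\max\big(\zeta_{\rm long},\tfrac{d-1}d\big).$$
Let $\mathfrak m$ count how many of $\zeta_{\rm ll},\zeta_{\rm hl},\zeta_{\rm hh},\frac{d-1}d$ are equal to $\zeta_\star$.

For $\alpha<\infty$, we treat the three types together by means of
$$\nu_{\rm ll}=1,\qquad\nu_{\rm hl}=\frac{\alpha}{\tau-1},\qquad\nu_{\rm hh}=\frac{\alpha(\sigma+1)}{\tau-1}-1,\qquad\nu=\max(\nu_{\rm ll},\nu_{\rm hl},\nu_{\rm hh}).$$
Substitution shows that $\zeta_{\rm type}>0$ exactly when $\nu_{\rm type}>\alpha-1$, and that in this case $\zeta_{\rm type}=1-(\alpha-1)/\nu_{\rm type}$. So if $\zeta_{\rm long}>0$, the same types maximize $\zeta_{\rm type}$ and $\nu_{\rm type}$, and
$$(1-\zeta_{\rm long})\,\nu=\alpha-1.\tag{2.2}$$

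### 2.3. Lower tail of large deviations

**Theorem 2.2** (Speed of the lower tail). *Consider a KSRG with $\zeta_{\rm long}>0$ and $\theta>0$. For each $\rho\in(0,\theta)$ there is $A>0$ such that, for all large $n$,*
$$\exp\big(-An^{\zeta_\star}(\log n)^{\mathfrak m-1}\big)\le\mathbb P\big(|\mathcal C_n^{(1)}|<\rho n\big)\le\exp\big(-n^{\zeta_\star}/A\big).$$

In [10] this is proved for $\beta$ strictly above its critical value, which implies $\theta>0$. We state all bounds for large $n$. Bounded values of $n$ only affect $A$, apart from degenerate ones, such as $n=1$ or a lattice box with a single vertex.

### 2.4. Upper tail of large deviations

**Theorem 2.3** (Linear speed on the lattice). *In the lattice case, for each $\rho\in(\theta,1)$ there is $A>0$ such that, for all large $n$,*
$$e^{-An}\le\mathbb P\big(|\mathcal C_n^{(1)}|>\rho n\big)\le e^{-n/A}.$$

For integers $h\ge0$, with the convention $0^0=1$, let
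$$F(h)=1-\sum_{1\le\ell<\infty}\theta_\ell(1-p)^{h\ell}.$$
This function is non-decreasing, starts at $F(0)=\theta$, and tends to $1$. For $\rho\in(\theta,1)$ put
$$h_{\rm up}=\min\{h:F(h)\ge\rho\},\qquad h_{\rm lo}=\min\{h:F(h)>\rho\}.$$
In the notation of [10], these are $\lceil\mathrm{hubs}(\rho)\rceil$ and $\lim_{r\downarrow\rho}\lceil\mathrm{hubs}(r)\rceil$.

**Theorem 2.4** (Logarithmic speed for power-law marks). *In the Poisson case with $\tau<\infty$, for each $\rho\in(\theta,1)$ there is $A>0$ such that, for all large $n$,*
$$A^{-1}n^{-(\tau-2)h_{\rm lo}}\le\mathbb P\big(|\mathcal C_n^{(1)}|>\rho n\big)\le An^{-(\tau-2)h_{\rm up}}.$$

For the lower bound, [10] assumes that $\theta=0$ or that the model is supercritical with $\zeta_{\rm long}>0$. We need neither assumption.

**Notation.** Boxes other than $\Lambda_n$ are half-open cubes, with integer corners in the lattice case. We write $\mathcal K(B)$ for the largest component of $\mathcal G[B]$, with ties broken by a translation-invariant rule, and $\mathcal C_\infty$ for the set of vertices in infinite components. Constants $c,C>0$ may change from line to line, and "whp" means with probability tending to one. The number $N$ of vertices in a box of volume $n\ge1$ satisfies $\|N\|_2\le2n$.

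## 3. Roadmap of the proof

*Step 1. The giant is the trace of the infinite component (Section 4).* Along a geometric sequence of boxes $B$, we show that $\mathcal K(B)$ and $\mathcal C_\infty\cap B$ differ in $o(\mathrm{vol}\,B)$ vertices. No rate is needed.

*Step 2. The lower tail (Section 5).* One coarse-graining turns Step 1 into the speed $n^{\zeta_{\rm long}}$, and another into the speed $n^{(d-1)/d}$. Cutting $\Lambda_n$ into slabs gives the lower bound.

*Step 3. The upper tail (Section 6).* This step is independent of the first two.

Besides Mecke's formula [11] and the inequalities of Chernoff and Hoeffding, we use three general facts. Versions of all three are also used in [10].

**(U) Uniqueness.** Suppose that all connection probabilities are positive and the mean degree under $\mathbb P^0$ is finite. Then almost surely there is at most one infinite component. See [1] for the lattice case and [5] for the Poisson case.

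**(E) Ergodic theorem.** As the box $B$ grows, $|\mathcal C_\infty\cap B|/\mathrm{vol}\,B\to\theta$ in probability. Indeed, $\mathcal G$ is stationary and ergodic (see [5, Section 4] for the Poisson case), and $\mathbb E|\mathcal C_\infty\cap B|=\theta\,\mathrm{vol}\,B$.

**(D) Dense site percolation** ([6, Theorem 1.1] combined with [12]). For $d\ge2$ and $\varepsilon>0$ there are $q_0<1$ and $c>0$ with the following property. Suppose that each site of $\mathbb Z^d$ is open with probability at least $q_0$, and that sets of sites at $\ell^\infty$-distance at least $4$ have independent states. Then for all large $s$, with probability at least $1-\exp(-cs^{d-1})$, the cube $\{1,\dots,s\}^d$ contains a connected set of at least $(1-\varepsilon)s^d$ open sites.

## 4. Existence and size of the giant

Let $Q_j=[0,2^j)^d$ and $B_j=[-j,2^j+j)^d$, with volumes $n_j$ and $k_j$. Then $k_j/n_j\to1$, and $k_{j+1}\le2^dk_j$ for $j\ge1$.

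**Proposition 4.1** (The giant and the infinite component). *If $\zeta_{\rm long}>0$, then*
$$\mathbb E\big|\mathcal K(B_j)\,\triangle\,(\mathcal C_\infty\cap B_j)\big|=o(k_j).$$

It suffices to prove that
$$\liminf_{j\to\infty}\mathbb E|\mathcal K(B_j)|/n_j\ge\theta.\tag{4.1}$$
To see this, write $\mathcal K=\mathcal K(B_j)$ and $k=k_j$. Each vertex of $\mathcal K\setminus\mathcal C_\infty$ lies in a finite component of $\mathcal G$ of size at least $|\mathcal K|$. Hence
$$\mathbb E|\mathcal K\setminus\mathcal C_\infty|\le\sqrt k+k\,\mathbb P^0\big(\sqrt k<|\mathcal C(0)|<\infty\big)=o(k).$$
The expectation in the proposition equals $\theta k-\mathbb E|\mathcal K|+2\,\mathbb E|\mathcal K\setminus\mathcal C_\infty|$, which is $o(k)$ by (4.1).

### 4.1. Preliminaries: the cost of sprinkling

Let $\mathcal G^+$ be a random graph whose law has density $R$ with respect to the law of $\mathcal G$. By Cauchy–Schwarz, every square-integrable functional $\Phi$ satisfies
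$$\big|\mathbb E\Phi(\mathcal G^+)-\mathbb E\Phi(\mathcal G)\big|\le\|\Phi(\mathcal G)\|_2\,\|R-1\|_2.\tag{4.2}$$
We call $\|R-1\|_2$ the *cost* of $\mathcal G^+$.

**Claim 4.2** (Two cheap sprinklings). *Let $Q$ be a box of volume $n\ge2$, and let $N$ be its number of vertices.*

*(vertex) Let $\tau<\infty$ and $w\ge1$. Add one independent vertex, with uniform location in $Q$ and with mark distributed as $W$ given $W\ge w$. Join it to the other vertices according to (2.1). The cost is $(nw^{-(\tau-1)})^{-1/2}$.*

*(edges) Let $\zeta_{\rm ll}>0$. Add an edge between each pair of vertices in $Q$, independently with probability $q=n^{\zeta_{\rm ll}/4-1}/(N\vee1)$. The cost is at most $Cn^{-\zeta_{\rm ll}/4}$.*

*Proof.* The number $Z$ of vertices in $Q$ with mark at least $w$ is Poisson with mean $\lambda=nw^{-(\tau-1)}$. By Mecke's formula, the first sprinkling has density $R=Z/\lambda$, whose variance is $1/\lambda$.

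For the second sprinkling, condition on the marked vertices. The probability $\mathrm p_e$ of each pair $e$ in $Q$ is raised to $\mathrm p_e+q(1-\mathrm p_e)$. The likelihood ratio of this one Bernoulli variable has second moment $1+q^2(1-\mathrm p_e)/\mathrm p_e$. There are at most $N^2$ pairs, and $\mathrm p_e\ge cn^{-\alpha}$ by (2.1). By independence, the conditional second moment of $R$ is at most
$$\exp(Cq^2N^2n^\alpha)\le\exp(Cn^{-\zeta_{\rm ll}/2}).$$
Since $\mathbb ER=1$, the bound follows. ∎

### 4.2. A recursion for the density (low-low and high-low regimes)

For a box $Q$ and $r\in\mathbb N$, let $Q^r$ be the concentric box whose side is longer by $2r$. Define
$$L_r(Q)=\max\big\{|\mathcal C\cap Q|:\mathcal C\text{ is a component of }\mathcal G[Q^r]\big\},\qquad f_r(j)=\mathbb EL_r(Q_j)/n_j.$$

**Lemma 4.3** (Almost monotonicity). *Let $\max(\zeta_{\rm ll},\zeta_{\rm hl})>0$. There are $C,\delta>0$ such that, for all $j$ and all $r$,*
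$$f_r(j+1)\ge f_r(j)-Cn_j^{-\delta}.$$

*Proof.* Put $Q=Q_{j+1}$ and $n=n_{j+1}$. Split $Q$ into $2^d$ translates $P_i$ of $Q_j$. In each $P_i$ choose a vertex set $S_i$ attaining $L_r(P_i)$, and relabel so that $S_1$ is the largest. Then $\mathbb E\sum_i|S_i|=nf_r(j)$. Since $P_i^r\subseteq Q^r$, each $S_i$ lies in one component of $\mathcal G[Q^r]$. We condition on $\mathcal G$ and glue these sets by sprinkling.

*Low-low edges, $\zeta_{\rm ll}>0$.* Use the edge sprinkling. For $i\ge2$, the probability that no new edge joins $S_i$ to $S_1$ is at most $\exp(-q|S_i|^2)$. Since $se^{-qs^2}\le q^{-1/2}$ for all $s\ge0$, the sets that are not joined to $S_1$ have expected total size at most
$$2^d\,\mathbb E[q^{-1/2}]\le Cn^{1-\zeta_{\rm ll}/8}.$$
The cost is at most $Cn^{-\zeta_{\rm ll}/4}$.

*High-low edges, $\zeta_{\rm hl}>0$.* This condition allows us to fix $\gamma$ with $1-1/\alpha<\gamma<1/(\tau-1)$. Add one vertex of mark at least $n^\gamma$. It is joined to each vertex of $Q$ independently, with probability at least $q'=cn^{-\alpha(1-\gamma)}$. Since $se^{-q's}\le1/q'$, the sets that it misses have expected total size at most $Cn^{\alpha(1-\gamma)}$, and $\alpha(1-\gamma)<1$. The cost is $n^{-(1-\gamma(\tau-1))/2}$, a negative power of $n$.

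In both cases the glued sets lie in one component of $\mathcal G^+[Q^r]$. So, for some $\delta>0$, the sprinkled graph satisfies $\mathbb EL_r^+(Q)\ge nf_r(j)-Cn^{1-\delta}$ and has cost at most $Cn^{-\delta}$. As $\|L_r(Q)\|_2\le2n$, inequality (4.2) gives
$$nf_r(j+1)=\mathbb EL_r(Q)\ge nf_r(j)-Cn^{1-\delta}.$$
None of the constants depends on $r$. ∎

*Proof of (4.1) when $\zeta_{\rm hh}\le0$.* Here $\max(\zeta_{\rm ll},\zeta_{\rm hl})>0$, so $\alpha<\infty$ and all connection probabilities are positive. Moreover $\sigma\le\tau-2$, so the mean degree is at most $C\,\mathbb E[W]\,\mathbb E[W^\sigma]<\infty$. Thus (U) applies.

Fix $i$. The finitely many vertices of $\mathcal C_\infty\cap Q_i$ are joined to each other by finite paths. So, as $r\to\infty$, the variable $L_r(Q_i)$ increases to a limit that is at least $|\mathcal C_\infty\cap Q_i|$. This gives $\lim_{r\to\infty}f_r(i)\ge\theta$. For $j>i$, summing Lemma 4.3 with $r=j$ yields
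$$\mathbb E|\mathcal K(B_j)|/n_j\ge f_j(j)\ge f_j(i)-Cn_i^{-\delta}.$$
Let $j\to\infty$ and then $i\to\infty$. ∎

### 4.3. A greedy path (high-high regime)

*Proof of (4.1) when $\zeta_{\rm hh}>0$.* Now $\tau<\sigma+2$, so we can fix $\gamma$ with $1/(\sigma+1)<\gamma<1/(\tau-1)$. *Layer $i$* consists of the vertices with mark in $[n_i^\gamma,n_{i+1}^\gamma)$. An *$i$-box* is a translate of $Q_i$ by a point of $2^i\mathbb Z^d$. The number of layer-$i$ vertices in an $i$-box is Poisson with mean $\lambda_i=cn_i^{1-\gamma(\tau-1)}$, which grows geometrically.

Fix $\varepsilon>0$, and take $i_0$ so large that $\sum_{i>i_0}e^{-p\lambda_i}\le\varepsilon$. Since $\gamma(\sigma+1)>1$, we may also assume the following for all $i\ge i_0$: two vertices that lie in layers $i$ or higher, and in the same $(i+1)$-box, are joined with probability $p$.

*An infinite component reaches layer $i_0$ or higher.* Under $\mathbb P^0$, reveal the graph on the layers below $i_0$. Suppose that the origin lies in an infinite component of this graph. That component is unbounded, and any further vertex within distance $\beta^{1/d}$ of it is joined to it with probability at least $p$. Its number of neighbors in layer $i_0$ is therefore Poisson with infinite mean. Hence
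$$\mathbb P^0\big(\mathcal C(0)\text{ meets some layer }i\ge i_0\big)\ge\theta.\tag{4.3}$$

*Entering the layers inside $Q_j$.* Add a vertex $o$ with uniform location in $Q_j$ and a mark distributed as $W$. Let $\mathcal C^i$ be its component in $Q_j$ when only the layers $0,\dots,i$ are used; it is empty if $o$ lies in a higher layer. Let $I$ be the least $i\ge i_0$ such that $\mathcal C^i$ meets layer $i$. The event $\{I=i\}$ depends only on the layers up to $i$.

If $\mathcal C^j$ meets a layer numbered $i_0$ or higher, then $I\le j$, as one sees by considering the highest layer that it meets. The event in (4.3) is witnessed by a finite path. Seen from $o$, such a path whp stays in $Q_j$ and in the layers up to $j$. So $\liminf_j\mathbb P(I\le j)\ge\theta$.

*Climbing.* On $\{I=i\}$ with $i\le j$, pick a layer-$i$ vertex of $\mathcal C^i$ and reveal the higher layers one at a time. If $i<j$, this vertex has a neighbor in layer $i+1$ inside its own $(i+1)$-box, except with probability $e^{-p\lambda_{i+1}}$. We move to such a neighbor and repeat. With probability at least $1-\varepsilon$, we reach the set $H_j$ of layer-$j$ vertices of $Q_j$ without leaving $Q_j$.

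By Mecke's formula, the expected number of vertices connected to $H_j$ in $\mathcal G[Q_j]$ is thus at least $(\theta-\varepsilon-o(1))n_j$. The set $H_j$ spans an Erdős–Rényi graph with constant edge probability $p$ on $\mathrm{Poi}(\lambda_j)$ vertices, so it is connected whp. By Cauchy–Schwarz, the event that it is disconnected contributes $o(n_j)$ to the expectation. Hence $\mathbb E|\mathcal K(B_j)|\ge(\theta-\varepsilon-o(1))n_j$, and $\varepsilon$ was arbitrary. ∎

This completes the proof of Proposition 4.1.

## 5. Lower tail of large deviations

We now prove Theorem 2.2. Write $\zeta=\zeta_{\rm long}$. Fix $\rho'\in(\rho,\theta)$ and $\varepsilon>0$ such that $(1-4\varepsilon)\rho'\ge\rho$.

### 5.1. The upper bound from long edges

Call a box $B$ of volume $k$ *$M$-good* if $\mathcal G[B]$ has a component with at least $\rho'k$ vertices that, when $\tau<\infty$, contains a vertex of mark at least $w=(k/M)^{1/(\tau-1)}$. In each good box we choose one such component and call it the *local giant*.

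**Claim 5.1** (Good boxes are likely). *For each $M\ge1$,*
$$\limsup_{j\to\infty}\mathbb P(B_j\text{ is not $M$-good})\le M^{-1/2}.$$

*Proof.* By Proposition 4.1 and (E), whp $|\mathcal K(B_j)|\ge\rho'k_j$. This settles the case $\tau=\infty$.

For $\tau<\infty$, add to $B_j$ a vertex $u$ of mark at least $w$, as in Claim 4.2. The cost is $M^{-1/2}$. By (4.2), it suffices to show that $u$ is whp adjacent to $\mathcal K(B_j)$, the largest component before the addition.

Fix a box $\Delta$ centered at the origin. Whp $x_u+\Delta\subseteq B_j$. Since $x_u$ is uniform, the expected number of vertices of $\mathcal K(B_j)\triangle(\mathcal C_\infty\cap B_j)$ in $x_u+\Delta$ tends to zero, by Proposition 4.1. Since $w\to\infty$, for large $j$ the vertex $u$ is joined to each vertex of $x_u+\Delta$ with probability $p$. By stationarity,
$$\limsup_{j\to\infty}\mathbb P\big(u\text{ is not adjacent to }\mathcal K(B_j)\big)\le\mathbb E\big[(1-p)^{|\mathcal C_\infty\cap\Delta|}\big].$$
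By (E) and $\theta>0$, the right-hand side tends to zero as $\Delta$ grows. ∎

*Proof of the upper bound with speed $n^\zeta$.* Put $M=9/\varepsilon^2$, and let $T$ be a large constant, chosen below. Take $k=k_j$ with
$$Tn^{1-\zeta}\le k\le2^dTn^{1-\zeta}.$$
Pack $m=(1-o(1))n/k=\Theta(n^\zeta)$ disjoint translates of $B_j$ into $\Lambda_n$. For large $n$, they are $M$-good independently with probability at least $1-\varepsilon/2$. So, except with probability $e^{-\varepsilon^2m/2}$, at least $(1-\varepsilon)m$ of them are good. Condition on the marked vertices and on the edges inside the boxes, and assume that this happens.

*Edges between two local giants.* We give a lower bound $\mu$ on their expected number. Let $\alpha<\infty$. We may count all pairs, or the pairs containing one given high-mark vertex, or a single pair of high-mark vertices; the last two options need $\tau<\infty$. By (2.1), these give the lower bounds
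$$ck^2n^{-\alpha},\qquad ck(w/n)^\alpha,\qquad c\big(1\wedge w^{\sigma+1}/n\big)^\alpha.$$
So we can take $\mu=c(1\wedge k^{1+\nu}n^{-\alpha})$, with $c$ independent of $T$. By (2.2),
$$m\mu\ge c\min(m,k^\nu n^{1-\alpha})\ge c\min(m,T^\nu).$$
If $\alpha=\infty$, then $1-\zeta=(\tau-1)/(\sigma+1)$, so $w^{\sigma+1}\ge(T/M)^{(\sigma+1)/(\tau-1)}n$. For large $T$ we can then take $\mu=p$. In either case, fix $T$ so that $\varepsilon^2m\mu\ge2$ for all large $n$.

*No balanced cut.* Consider the ways of splitting the local giants into two classes, each with at least $\varepsilon m$ members. The probability that some such split has no edge between its classes is at most
$$2^m\exp(-\varepsilon^2m^2\mu)\le e^{-m}.$$
Suppose that every such split is crossed by an edge. Then some component of $\mathcal G[\Lambda_n]$ contains at least $(1-3\varepsilon)m$ local giants. Otherwise we could collect components until they first contain at least $\varepsilon m$ local giants, and more than $\varepsilon m$ would remain outside. For large $n$, this component has at least $(1-3\varepsilon)m\rho'k\ge\rho n$ vertices. Therefore
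$$\mathbb P\big(|\mathcal C_n^{(1)}|<\rho n\big)\le e^{-\varepsilon^2m/2}+e^{-m}\le\exp(-cn^\zeta).\qquad∎$$

### 5.2. The upper bound from overlapping boxes

*Proof of the upper bound with speed $n^{(d-1)/d}$.* We may assume $d\ge2$, since $\zeta_\star=\zeta$ when $d=1$. Let $2\ell$ be the side of $B_j$. For $z\in\mathbb Z^d$ put
$$P_z=\ell z+[0,\ell)^d,\qquad D_z=\ell z+[0,2\ell)^d.$$
Call $z$ *open* if $\mathcal K(D_z)$ has at least $\rho'\ell^d$ vertices in $P_z$ and shares a vertex with $\mathcal K(D_{z'})$ for each lattice neighbor $z'$ of $z$.

Each overlap $D_z\cap D_{z'}$ contains a box of side $\ell$. By (E), that box and $P_z$ each contain $(\theta+o(1))\ell^d$ vertices of $\mathcal C_\infty$ whp. By Proposition 4.1, the relevant largest components whp miss only $o(\ell^d)$ of them. So we can fix $j$ such that each site is open with probability at least $q_0$.

The state of $z$ depends only on $\mathcal G[\ell z+[-\ell,3\ell)^d]$, so (D) applies. The sites with $D_z\subseteq\Lambda_n$ form a cube of $s^d=(1-o(1))n/\ell^d$ sites. Except with probability $\exp(-cs^{d-1})$, this cube contains a connected set of at least $(1-\varepsilon)s^d$ open sites. The corresponding sets $\mathcal K(D_z)$ lie in one component of $\mathcal G[\Lambda_n]$. The boxes $P_z$ are disjoint, so this component has at least $(1-\varepsilon)s^d\rho'\ell^d\ge\rho n$ vertices. ∎

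Together, Sections 5.1 and 5.2 give the upper bound in Theorem 2.2.

### 5.3. The lower bound

*Proof.* Cut $\Lambda_n$ into $\lceil2/\rho\rceil$ slabs of equal volume, by hyperplanes orthogonal to the first axis. If each slab has fewer than $\rho n$ vertices and no edge joins two slabs, then $|\mathcal C_n^{(1)}|<\rho n$.

Let $\mathfrak m'$ count how many of $\zeta_{\rm ll},\zeta_{\rm hl},\zeta_{\rm hh}$ are equal to $\zeta$. Put
$$t(x)=\frac{\operatorname{dist}(x,\text{cuts})^d}{2^{d+1}\beta},\qquad g(t)=(1+t)^{\zeta-1}\big(\log(e+t)\big)^{\mathfrak m'-1},\qquad a_n=n^{\zeta_\star}(\log n)^{\mathfrak m-1}.$$
Then
$$\int_{\Lambda_n}g(t(x))\,dx\le Cn^{(d-1)/d}\int_0^{n^{1/d}}g(r^d)\,dr\le Ca_n.\tag{5.1}$$
For the last inequality, distinguish whether $\zeta$ is larger than, equal to, or smaller than $(d-1)/d$. In these cases $\mathfrak m$ equals $\mathfrak m'$, $\mathfrak m'+1$ and $1$, respectively.

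Let $S$ be the sum of $\mathrm p(u,v)$ over the pairs that lie in different slabs.

*The lattice case.* Here $g(t)=(1+t)^{1-\alpha}$, and $S\le C\sum_{x\in\Lambda_n\cap\mathbb Z^d}g(t(x))\le Ca_n$ as in (5.1). The connection probabilities are bounded away from $1$. So all edges between slabs are absent with probability at least $e^{-CS}$. For large $n$ every slab has fewer than $\rho n$ vertices, which finishes this case.

*The Poisson case: removing high marks near the cuts.* Let $\gamma=(1-\zeta)/(\tau-1)$. The formula for $\zeta_{\rm hh}$ and the assumption $\zeta>0$ give $\zeta\ge(\sigma+2-\tau)/(\sigma+1)$. Equivalently, $\gamma(\sigma+1)\le1$.

Call a vertex $u$ in $\Lambda_n$ *forbidden* if $t(x_u)<1$ or $w_u>t(x_u)^\gamma$. A vertex at $x$ is forbidden with probability at most $1\wedge t(x)^{\zeta-1}$. By (5.1), the event $\mathcal A$ that no vertex is forbidden has probability at least $e^{-Ca_n}$. Given $\mathcal A$, the vertices form the original Poisson process restricted to the allowed region.

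Let $u,v$ be allowed vertices in different slabs, with $w_v\le w_u$. Then
$$\frac{\beta\kappa(w_u,w_v)}{\|x_u-x_v\|^d}\le\frac{w_u^{\sigma+1}}{2t(x_u)}\le\frac12.$$
Hence $\mathrm p(u,v)\le1/2$, and $S=0$ if $\alpha=\infty$.

*The remaining edges.* Let $\alpha<\infty$, and let $W_1,W_2$ be independent copies of $W$. We apply Mecke's formula and integrate out the location of the endpoint with the lower mark:
$$\mathbb E[S\mid\mathcal A]\le C\int_{\Lambda_n\cap\{t\ge1\}}t(x)^{1-\alpha}J(t(x))\,dx,\qquad J(t)=\mathbb E\big[(W_1W_2^\sigma)^\alpha;\,W_2\le W_1\le t^\gamma\big].$$
We claim that $t^{1-\alpha}J(t)\le Cg(t)$ for $t\ge1$. For $\tau=\infty$ this is immediate. For $\tau<\infty$, put $L=(1-\zeta)\log t$ and substitute
$$y_{\rm hh}=(\tau-1)\log W_2,\qquad y_{\rm hl}=(\tau-1)\log(W_1/W_2),\qquad y_{\rm ll}=L-y_{\rm hl}-y_{\rm hh}.$$
The variables $(\tau-1)\log W_i$ are standard exponentials. Integrating over the triangle on which all three coordinates are non-negative, we find
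$$J(t)=e^{(\nu-1)L}\iint\exp\Big(-\sum_{\rm type}(\nu-\nu_{\rm type})\,y_{\rm type}\Big)\,dy_{\rm hl}\,dy_{\rm hh}.$$
Parametrize the triangle by omitting a coordinate with $\nu_{\rm type}=\nu$. Each of the other two coordinates contributes a factor at most $L$ if its type is also maximal, and a bounded factor otherwise. So the integral is at most $CL^{\mathfrak m'-1}$. By (2.2), $t^{1-\alpha}e^{(\nu-1)L}=t^{\zeta-1}$, which proves the claim.

*Conclusion.* By (5.1), $\mathbb E[S\mid\mathcal A]\le Ca_n$. Given $\mathcal A$, whp every slab has fewer than $\rho n$ vertices, and by Markov's inequality $S\le2Ca_n$ with probability at least $1/2$. Given such a vertex set, all edges between slabs are absent with probability at least $e^{-2S}$. Multiplying these probabilities gives $\mathbb P(|\mathcal C_n^{(1)}|<\rho n)\ge e^{-Aa_n}$. This finishes the proof of Theorem 2.2. ∎

## 6. Upper tail of large deviations

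### 6.1. Cells and pieces

Take disjoint boxes of volume $k$ in $\Lambda_n$, called *cells*. Fix $\phi>0$, and call a vertex in $\Lambda_n$ a *hub* if its mark is at least $\phi n$. A *piece* is a component of the graph induced by the non-hubs of one cell.

Given an integer $h\ge0$, color each non-hub red, independently with probability $1-(1-p)^h$. Let $L\in\mathbb N\cup\{\infty\}$, where $L=\infty$ is allowed only if $h\ge1$. Let $X_{h,L}$ count the vertices whose piece has more than $L$ vertices or contains a red vertex. This is a sum of iid contributions of the cells.

As $k\to\infty$, the size of the piece of a vertex placed uniformly in a cell converges in law to $|\mathcal C(0)|\in\mathbb N\cup\{\infty\}$. Indeed, the piece is contained in the component of the vertex, and whp it contains any given finite path from that vertex. By Mecke's formula, or by translation invariance on the lattice, a cell therefore contributes on average
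$$(F_L(h)+o(1))\,k,\qquad\text{where}\quad F_L(h)=1-\sum_{\ell\in\mathbb N,\ \ell\le L}\theta_\ell(1-p)^{h\ell}.\tag{6.1}$$
Note that $F_L(h)$ decreases to $F_\infty(h)=F(h)$.

### 6.2. Homogeneous models

*Proof of Theorem 2.3.* All nearest-neighbor edges in $\Lambda_n$ are present with probability at least $e^{-An}$, which gives the lower bound.

For the upper bound, put $\varepsilon=(\rho-\theta)/4$ and fix $L<\infty$ with $F_L(0)<\theta+\varepsilon$. Use cells of a large constant volume $k$ that cover all but $o(n)$ vertices of $\Lambda_n$. For large $n$ there are no hubs. Let $Y$ be the number of edges of $\mathcal G[\Lambda_n]$ that leave a cell. A piece that touches none of these edges is a component of $\mathcal G[\Lambda_n]$, so
$$|\mathcal C_n^{(1)}|\le L\vee\big(X_{0,L}+2LY+o(n)\big).$$
For large $k$ we have $\mathbb EX_{0,L}\le(\theta+\varepsilon)n$ by (6.1). We also have $\mathbb EY\le\varepsilon n/(4L)$, because the mean degree is finite. Both variables are sums of independent bounded terms. So, except with probability $e^{-cn}$, we have $X_{0,L}\le(\theta+2\varepsilon)n$ and $2LY\le\varepsilon n$. In that case $|\mathcal C_n^{(1)}|\le\rho n$. ∎

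### 6.3. Inhomogeneous models

Let $\tau<\infty$, and partition $\Lambda_n$ into $\lfloor n^{1/(2d)}\rfloor^d$ cells, so that $k\sim\sqrt n$. We call an event *overwhelming* if it fails with probability at most $\exp(-n^c)$ for large $n$.

Truncating the contribution of each cell at $2k$ changes its mean by $o(k)$, and with overwhelming probability it changes no contribution. By Hoeffding's inequality and (6.1), for fixed $h,L,\phi$ and $\varepsilon>0$, the event
$$|X_{h,L}-F_L(h)n|\le\varepsilon n\tag{6.2}$$
is overwhelming. The hubs are independent of the graph on the non-hubs, and their number is Poisson with mean $\phi^{-(\tau-1)}n^{-(\tau-2)}$.

*Proof of the lower bound in Theorem 2.4.* Take $h=h_{\rm lo}$ and $\phi=d^{d/2}/\beta$. Then a hub is joined to each vertex of $\Lambda_n$ with probability exactly $p$. There are exactly $h$ hubs with probability at least $cn^{-(\tau-2)h}$, and we condition on this event.

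The neighbors of the hubs can now serve as the red vertices. Since $F(h)>\rho$, (6.2) shows that whp more than $\rho n$ vertices are connected to a hub. Each non-hub is adjacent to all hubs with probability $p^h$, so whp the hubs have a common neighbor. Hence whp $|\mathcal C_n^{(1)}|>\rho n$. ∎

For the upper bound, let $U$ count the non-hubs that have a non-hub neighbor in another cell. We control $U$ by the usual truncation for heavy-tailed sums [15].

**Claim 6.1** (Few crossing edges). *For all $\varepsilon,D>0$ there is $\phi>0$ such that $\mathbb P(U>\varepsilon n)\le n^{-D}$ for all large $n$.*

*Proof.* Put $r=n^{1/(4d)}$, and fix $b\ge1$ with $\mathbb P(W>b)\le\varepsilon/4$. Consider the vertices that have mark above $b$ or lie within distance $r$ of the boundary of their cell. Their number is Poisson with mean at most $(\varepsilon/4+o(1))n$, so it is at most $\varepsilon n/2$ with overwhelming probability.

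Every other vertex counted by $U$ lies on an edge of length at least $r$ that joins a vertex of mark at most $b$ to a non-hub. Let $\mu$ be the expected number of such edges in $\Lambda_n$, given the marked vertices. If $\mu\le\varepsilon n/8$, then by Chernoff's bound these edges have at most $\varepsilon n/2$ endpoints with overwhelming probability. It remains to bound $\mu$.

With overwhelming probability, each cube of a grid of mesh $r$ contains at most $2r^d$ vertices of $\Lambda_n$. Then every ball of radius $s\ge r$ contains at most $Cs^d$ of them. Moreover, $\kappa(w_u,w_v)\le Cw_v$ whenever $w_u\le b$. Put $a=\alpha\wedge2$. Summing (2.1) over dyadic annuli around each non-hub $v$ gives
$$\mu\le C\sum_v\sum_{i\ge0}(2^ir)^d\Big(1\wedge\frac{w_v}{(2^ir)^d}\Big)^a\le\sum_v\psi(w_v),\qquad\psi(w):=C_b\,w\Big(1\wedge\frac w{r^d}\Big)^{a-1},$$
where $C_b$ does not depend on $\phi$. Fix $\gamma\in(1/(\tau-1),1)$, and split the last sum at mark $n^\gamma$.

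*Marks at most $n^\gamma$.* Their contribution $Y$ is a compound Poisson sum. By dominated convergence, $\mathbb EY\le n\,\mathbb E\psi(W)=o(n)$. With $s=1/(C_bn^\gamma)$, each term is at most $1/s$, so $\mathbb Ee^{sY}\le e^{2s\mathbb EY}$. Hence $Y\le\varepsilon n/16$ with overwhelming probability.

*Marks above $n^\gamma$.* There are $J$ or more such vertices with probability at most $n^{J(1-\gamma(\tau-1))}$. For a large constant $J$, this is at most $n^{-D-1}$. Otherwise the non-hubs among them contribute at most $JC_b\phi n$, which equals $\varepsilon n/16$ for $\phi=\varepsilon/(16JC_b)$. ∎

*Proof of the upper bound in Theorem 2.4.* Take $h=h_{\rm up}-1$, so that $F(h)<\rho$. Fix $L<\infty$ and then $\varepsilon>0$ such that $F_L(h)+(L+2)\varepsilon<\rho$. Take $\phi$ from Claim 6.1 with $D=(\tau-2)h_{\rm up}$. The probability that there are more than $h$ hubs is at most $Cn^{-D}$.

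Suppose that there are at most $h$ hubs. Given the marked vertices, the non-hubs are adjacent to a hub independently, each with probability at most $1-(1-p)^h$. So we can couple the coloring with the graph in such a way that every non-hub adjacent to a hub is red. A piece with no red vertex and no vertex counted by $U$ is then a component of $\mathcal G[\Lambda_n]$. Therefore
$$|\mathcal C_n^{(1)}|\le L\vee\big(X_{h,L}+LU+h\big).$$
By (6.2) and Claim 6.1, the right-hand side is smaller than $\rho n$, except with probability at most $2n^{-D}$. ∎
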